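\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\lra{\longrightarrow}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\mo{\mathcal O}
\newcommand\mh{\mathcal H}
\newcommand\me{\mathcal E}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title[The modular Calabi-Yau manifolds of Cynk and Hulek]
{A short construction of the modular Calabi-Yau manifolds of Cynk and Hulek}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G10, 14J32, 11G40}
\begin{abstract}
We give a short proof that Ahlgren's fivefold and the Cynk-Hulek quotients of
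powers of elliptic curves have modular Calabi-Yau models. It uses one kind of
blow-up and no point counts.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Elliptic curves, singular $K3$ surfaces and rigid Calabi-Yau threefolds over
$\QQ$ give rise to cusp forms of weight $2$, $3$ and $4$. Cynk and Hulek
\cite{CH} found Calabi-Yau manifolds which do the same for forms of higher
weight. Their examples with two-dimensional middle (or transcendental)
cohomology are of two kinds.

The first are quotients of $E^n$, where $E$ is an elliptic curve with an
automorphism of order $3$ or $4$ \cite[Theorems 3.3 and 4.2]{CH}. They are
resolved by induction on $n$, and a group action has to be followed through
every chart of every step. Burek \cite{Burek} extended this method to order $6$.

The second is Ahlgren's double cover of $\PP^5$ \cite[Theorem 5.1]{CH}. Here
the proof sorts the singularities into eleven types and applies a resolution
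criterion for arrangements, later strengthened by Ingalls and Logan \cite{IL}.
The cohomology is then extracted from Ahlgren's point count \cite{Ahlgren},
from the effect of the resolution on that count (which is sketched), and from
the Weil conjectures.

In this paper we prove all three theorems by one argument. We obtain each
variety from cyclic covers with \emph{normal crossing} branch locus. For
Ahlgren's fivefold this becomes possible once $\PP^5$ is replaced by the fourth
fibre power of a conic bundle. The covers and the fibre power are resolved by
repeating the same blow-up (Section \ref{sec:cover}), and everything which this
adds is built from open subsets of affine spaces. The interesting cohomology
can therefore be computed on a smooth affine part. For the quotients of $E^n$
this takes the K\"unneth formula (Sections \ref{sec:three} and \ref{sec:four}).
For the fivefold it yields the parabolic cohomology group by which Deligne
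defines the Galois representation of the cusp form (Section \ref{sec:ahlgren}).
No list of singularities and no reduction modulo $p$ is required, and we use no
result of \cite{CH} or \cite{Ahlgren}.

The simplification lies in the choice of models and in the combination of the
tools, which themselves are known. Proposition \ref{prop:res} and Corollary
\ref{cor:cover} are essentially due to Sheng, Xu and Zuo \cite[\S2.2]{SXZ}; we
give a short complete proof. Lemma \ref{lem:coh} is a standard weight argument,
compare \cite{Arapura}, \cite{Totaro}. Resolving fibre products of families of
curves and cutting out cohomology by sign changes go back to \cite{Deligne},
\cite{Schoen}, \cite{Scholl}. The relation of the fivefold to the Legendre
family is noted in \cite[Remark 5.3]{CH}, and its relation to the Kuga-Sato
construction in \cite{Logan}. Paranjape and Ramakrishnan \cite{PR} construct
possibly singular Calabi-Yau models of Kuga-Sato varieties, including the one
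of level $4$ and weight $6$.

\section{The covering construction}
\label{sec:cover}

Varieties and divisors are defined over $\QQ$. Strata and the groups
$H^k(X)=H^k(X(\CC),\QQ)$ are taken over $\CC$, and the Galois group acts on
$H^k(X)\otimes\QQ_\ell$ by comparison with \'etale cohomology. A Calabi-Yau
manifold is a smooth projective variety $X$ with $K_X=0$ and $H^q(\mo_X)=0$ for
$0<q<\dim X$.

A \emph{normal crossing divisor} $\Delta$ on a smooth variety $M$ is a reduced
divisor whose components are smooth and meet transversally. Sort the points of
a subvariety $V\subset M$ by the set of components of $\Delta$ on which they
lie. The connected components of the resulting sets, with their reduced
structure, are the \emph{strata} of $V$. A \emph{tower} over a variety is
obtained from it by passing finitely often (possibly not at all) to the total
space of a $\mathbb G_m$-bundle. We call a variety \emph{elementary} if it is
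isomorphic to an open subset of some $\mathbb A^m$, $m\ge0$. Line bundles on
such a variety are trivial, so a tower over an elementary variety is
elementary.

\begin{prop}\label{prop:res}
Let $\Delta$ be a normal crossing divisor on a smooth quasi-projective variety
$M$. Let $A$, $B$ be effective divisors supported on $\Delta$, without common
components, with $B$ reduced. Let $V\subset M$ be a hypersurface such that
\begin{itemize}
\item[(a)] $V\cap(A\cup B)=A\cap B$ as sets, and near each point of this set
$V$ is given by $\alpha=\beta$ for some local equations $\alpha$, $\beta$ of
$A$, $B$;
\item[(b)] outside $A\cup B$ the sum $V+\Delta$ is a normal crossing divisor.
\end{itemize}
Then there is a projective resolution $\sigma:\tilde V\to V$ with
$K_{\tilde V}=\sigma^*K_V$, which is an isomorphism outside $A\cap B$. The
pullback $\sigma^*(\Delta-B)$ is a normal crossing divisor with support
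$\sigma^{-1}(\Delta)$, and each stratum of $\tilde V$ is a tower over a stratum
of $V$.
\end{prop}

\begin{proof}
Suppose that components $A_1$ of $A$ and $B_1$ of $B$ meet. Let $\tau:M'\to M$
be the blow-up of a component $Z$ of $A_1\cap B_1$, with exceptional divisor
$F$. Define $A'$, $B'$, $\Delta'$, $V'$ by subtracting $F$ from the pullbacks
of $A$, $B$, $\Delta$, $V$. Then $\Delta'$ is a normal crossing divisor, $B'$
is the strict transform of $B$, and
\begin{equation}\label{eq:step}
K_{M'}+V'=\tau^*(K_M+V),\qquad \Delta'-B'=\tau^*(\Delta-B).
\end{equation}

Near a point of $Z$ write $\alpha=a\alpha_1$ and $\beta=b\beta_1$, where $a$,
$b$ define $A_1$, $B_1$. In the two charts of the blow-up $V'$ is given by
\[
\alpha_1=(b/a)\beta_1,\qquad\text{resp.}\qquad (a/b)\alpha_1=\beta_1 .
\]
The two sides are equations of $A'$ and $B'$, so (a) persists. At a point of
$V'\cap F$ outside $A'\cup B'$ both $\alpha_1$ and $\beta_1$ are units. After
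absorbing them into $a$ and $b$ we have $V'=\{b/a=1\}$, which is smooth and
transversal to $\Delta'$. So (b) persists too.

A stratum $\Sigma$ of $V$ is either disjoint from $Z$, and then unchanged, or
contained in $Z$. In the second case $\Delta'$ divides the $\PP^1$-bundle
$\tau^{-1}(\Sigma)$ into two disjoint sections and a $\mathbb G_m$-bundle.
Whether $\alpha_1$ or $\beta_1$ vanishes at a point of $\Sigma$ does not depend
on the point. If both vanish, $V'$ contains the three pieces. Otherwise it cuts
out a section lying in one of them. Thus the strata of $V'$ are towers over
those of $V$.

The strict transform of $B_1$ is isomorphic to $B_1$, and $A'$ restricts on it
to $A|_{B_1}-Z$. Hence finitely many steps make $B_1$ disjoint from $A$, and
later steps keep it so. Since $B$ acquires no new components, we reach
$A\cap B=\emptyset$ by treating them in turn. At that point $V$ misses
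$A\cup B$ by (a), so it is smooth and transversal to $\Delta$ by (b). The
remaining claims follow from \eqref{eq:step} and adjunction.
\end{proof}

\begin{cor}\label{cor:cover}
Let $\Delta$ be a normal crossing divisor on a smooth projective variety $Y$,
let $L$ be a line bundle, and let $s$ be a section of $L^d$ with divisor
$B$, where $0\ne B\le\Delta$. The cyclic cover $\pi:V\to Y$ given by $w^d=s$
has a projective resolution $\sigma:X\to V$, which is an isomorphism over
$Y\setminus B$, such that
\[
K_X=(\pi\sigma)^*(K_Y+(d-1)L).
\]
The sum $\dv(w)+(\pi\sigma)^*(\Delta-B)$ is a normal crossing divisor on $X$
whose support is the preimage of $\Delta$. Each stratum of $X$ is a tower over
a component of $\pi^{-1}(\Sigma)_{\rm red}$ for some stratum $\Sigma$ of $Y$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:res} to the total space of $L$, with the normal
crossing divisor formed by $\{w=0\}$ and the pullback of $\Delta$, and with
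$\alpha=w^d$, $\beta=s$.
\end{proof}

Note that $\pi^{-1}(\Sigma)_{\rm red}\cong\Sigma$ whenever $\Sigma\subset B$.

We need two facts on mixed Hodge structures \cite[2.3.5, 3.2.17]{Hodge}. The
functor $W_k$ is exact, and for smooth $U$ the space $W_kH^k(U)$ is the image
of $H^k$ of any smooth compactification. In particular
\begin{equation}\label{eq:elem}
W_kH^k(\Sigma)=0\qquad\text{for $\Sigma$ elementary and $k>0$,}
\end{equation}
because restriction from $\PP^m$ to $\Sigma$ factors through $\mathbb A^m$. We
write $H^k_!$ for the image of $H^k_c$ in $H^k$.

\begin{lemma}\label{lem:coh}
Let $X$ be smooth and projective of dimension $n$, and let $U$ be the
complement of a normal crossing divisor whose strata are elementary. Then the
kernel of the surjection $H^k(X)\to W_kH^k(U)$ is spanned by algebraic classes.
In particular it vanishes for odd $k$. If $n$ is odd, restriction gives an
isomorphism $H^n(X)\cong H^n_!(U)$.
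\end{lemma}

\begin{proof}
Add the strata to $U$ one at a time, those of larger dimension first. At each
step we pass from an open set $U'$ to an open set $U''=U'\cup\Sigma$, in which
$\Sigma$ is smooth and closed, of codimension $c$ say. The Gysin sequence gives
an exact sequence
\[
W_{k-2c}H^{k-2c}(\Sigma)\lra W_kH^k(U'')\lra W_kH^k(U').
\]
By \eqref{eq:elem}, a class on $X$ which vanishes on $U'$ can be made to vanish
on $U''$ by subtracting a multiple of the class of $\bar\Sigma$ (no correction
is needed unless $k=2c$). This proves the first claim. For odd $n$ the map
$H^n(X)\to H^n(U)$ is thus injective, and its Poincar\'e dual
$H^n_c(U)\to H^n(X)$ is surjective.
\end{proof}

\section{Quotients by automorphisms of order $3$}
\label{sec:three}

For an elliptic curve $E$ over $\QQ$ with an automorphism $\gamma$ of order
$d\in\{3,4\}$ put
\[
G=\{(\gamma^{a_1},\dots,\gamma^{a_n}): a_1+\dots+a_n\equiv0\bmod d\},
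\]
and let $E^\circ\subset E$ be the open set on which $\langle\gamma\rangle$ acts
freely. Let $\zeta=e^{2\pi i/d}$, and let $\psi$ be the Gr\"ossencharakter of
$K=\QQ(\zeta)$ attached to $E$. The power $\psi^n$ defines a cusp form
$g_{n+1}$ of weight $n+1$ with complex multiplication by $K$, whose Galois
representation is induced from the $\ell$-adic character of $\psi^n$
\cite{Ribet}. For an $n$-fold $X$ let $T(X)\subset H^n(X)$ be the orthogonal
complement of the algebraic classes, so that $T(X)=H^n(X)$ for odd $n$. The
sign $\circeq$ means equality of all but finitely many Euler factors.

\begin{theorem}\label{thm:three}
Let $E$ be the curve $y^2=x^3-D$, $D\in\QQ^*$, and let
$\gamma(x,y)=(\zeta x,y)$. Then $E^n/G$ has a Calabi-Yau model $X_n$ over $\QQ$
with $\dim T(X_n)=2$ and $L(T(X_n),s)\circeq L(g_{n+1},s)$.
\end{theorem}

\begin{proof}
With $w=x_1\cdots x_n$, the quotient is the triple cover
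\[
w^3=\prod(y_j^2+D)
\]
of $Y=(\PP^1)^n$. Here $L=\mo(1,\dots,1)$, and $\Delta=B$ consists of the
divisors $y_j^2+D=0$ and $y_j=\infty$. As $K_Y=-2L$, Corollary \ref{cor:cover}
gives a model $X_n$ with trivial canonical bundle. It contains
$U=(E^\circ)^n/G$. The strata of $B$ are products of points and punctured
lines, so the strata outside $U$ are elementary and Lemma \ref{lem:coh}
applies.

We have $W_1H^1(E^\circ)=H^1(E)$ and $H^2(E^\circ)=0$. By the K\"unneth formula
\[
\bigoplus_kW_kH^k(U)=\bigl((\QQ\oplus H^1(E))^{\otimes n}\bigr)^G .
\]
On $\QQ\oplus H^1(E)$ the automorphism $\gamma$ has the distinct eigenvalues
$1,\zeta,\zeta^{-1}$. A tensor product of $n$ eigenvectors is $G$-invariant
exactly when all $n$ eigenvalues agree. Hence the invariants consist of $\QQ$
in degree $0$ and a plane $\Theta\subset H^1(E)^{\otimes n}$ in degree $n$,
with
\[
\Theta\otimes\CC=H^{1,0}(E)^{\otimes n}\oplus H^{0,1}(E)^{\otimes n}.
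\]
For $0<q<n$ the lemma now shows that $H^q(X_n)$ is algebraic. So
$H^q(\mo_{X_n})=0$ and $X_n$ is Calabi-Yau. For odd $n$ it gives
$H^n(X_n)\cong\Theta$. For even $n$ the kernel of $H^n(X_n)\to\Theta$ is
algebraic, and its complexification is all of $H^{n/2,n/2}$ because $\Theta$
has no part of this type. By the Hodge decomposition $T(X_n)$ is a complement
to the kernel. In both cases $T(X_n)\cong\Theta$ by restriction, which is
Galois equivariant.

Finally, $\Gal(\bar\QQ/K)$ acts on the two eigenlines of $\gamma$ in
$H^1(E)\otimes\bar\QQ_\ell$ by the characters of $\psi$ and $\bar\psi$. The
other elements of $\Gal(\bar\QQ/\QQ)$ conjugate $\gamma$ to $\gamma^{-1}$ and
so exchange these lines. Therefore $\Theta\otimes\bar\QQ_\ell$ is induced from
the character of $\psi^n$.
\end{proof}

\section{Quotients by automorphisms of order $4$}
\label{sec:four}

For order $4$ we take two double covers in succession.

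\begin{theorem}\label{thm:four}
Let $E$ be the curve $y^2=x^3-Dx$, $D\in\QQ^*$, and let
$\gamma(x,y)=(-x,iy)$. Then $E^n/G$ has a Calabi-Yau model $X_n$ over $\QQ$
with $\dim T(X_n)=2$ and $L(T(X_n),s)\circeq L(g_{n+1},s)$.
\end{theorem}

\begin{proof}
Put $u_j=x_j^2$, $v=\prod x_j$ and $w=\prod y_j$. On $Y=(\PP^1)^n$, with
coordinates $u_j$, let $L=\mo(1,\dots,1)$ and let $\Delta$ consist of the
divisors $u_j=0,D,\infty$. Then $U=(E^\circ)^n/G$ is the \'etale cover of
$Y\setminus\Delta$ given by
\[
v^2=\prod u_j,\qquad w^2=v\prod(u_j-D).
\]
Corollary \ref{cor:cover}, applied to the first equation, gives a smooth $Y'$
with $K_{Y'}=-L$, on which the section $v\prod(u_j-D)$ of $L^2$ has a normal
crossing divisor $\Delta'$. The strata of $\Delta'$ are elementary. This is
clear over the branch locus. Over any other stratum of $Y$ the cover is, after
renumbering, $v^2=D^{n-r}u_1\cdots u_r$. For $r=0$ this is a pair of points,
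and for $r>0$ we can eliminate $u_1$.

Now apply the corollary to the second equation, with $B=\Delta'$. We obtain
$X_n\supset U$ with trivial canonical bundle and elementary strata outside $U$.
The last two paragraphs of the proof of Theorem \ref{thm:three} apply without
change.
\end{proof}

\section{Ahlgren's fivefold}
\label{sec:ahlgren}

Let $\bar X$ be the double cover of $\PP^5$ with equation
\[
w^2=\prod_{j=1}^4x_j(x_j-u)(x_j-v),
\]
and let $g=\eta(q^2)^{12}$ be the normalized cusp form of weight $6$ and level
$4$.

\begin{theorem}\label{thm:ahlgren}
The variety $\bar X$ is birational over $\QQ$ to a Calabi-Yau fivefold $X$ with
$b_1=b_3=0$ and $b_5=2$. Its Hodge numbers satisfy $h^{5,0}=h^{0,5}=1$ and
$h^{4,1}=h^{3,2}=h^{2,3}=h^{1,4}=0$. The Galois representation
$H^5(X)\otimes\QQ_\ell$ is isomorphic to the one attached to $g$.
\end{theorem}

Set $u=1$, $v=\lambda$ and $\varphi(x,\lambda)=x(x-1)(x-\lambda)$. Let
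$C=\PP^1\setminus\{0,1,\infty\}$, and let $U\subset\bar X$ be the smooth open
set
\[
w^2=\prod_{j=1}^4\varphi(x_j,\lambda)\ne0,\qquad\lambda\in C.
\]
The geometric input is the following statement, proved in subsection
\ref{sec:fibre}.

\begin{prop}\label{prop:model}
There is a smooth projective variety $X$ over $\QQ$ with $K_X=0$, which
contains $U$ as the complement of a normal crossing divisor with elementary
strata.
\end{prop}

We also recall how the representation of $g$ is defined. Let $Y_1(4)$ be the
fine moduli curve of elliptic curves with a point of order $4$, and let $\mh$
be the local system formed by the $H^1$ of these curves. By the Eichler-Shimura
isomorphism,
\[
\dim H^1_!(Y_1(4),\Sym^k\mh)=2\dim S_{k+2}(\Gamma_1(4)).
\]
This space of cusp forms is zero for $k=0,2$ and is spanned by $g$ for $k=4$.
The representation attached to $g$ is
$H^1_!(Y_1(4),\Sym^4\mh)\otimes\QQ_\ell$. (See \cite{Deligne}, where full level
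structures are used; one passes to $\Gamma_1(4)$ by taking invariants.)

\begin{lemma}\label{lem:level}
Over $\QQ$ we have $Y_1(4)\cong C$, and the universal curve is isogenous to the
Legendre family $\me:y^2=\varphi(x,\lambda)$.
\end{lemma}

\begin{proof}
An elliptic curve with a point $Q$ of order $4$ can be written as
$y^2=x^3+ax^2+bx$ with $2Q=(0,0)$, uniquely up to
$(x,y)\mapsto(r^2x,r^3y)$. The tangent at $Q$ passes through $(0,0)$, and its
slope is invertible because $y(Q)$ is. Exactly one rescaling makes the slope
$2$. Writing $x(Q)=1-\lambda$, tangency then means that the equation is
\[
y^2=4x^2+x(x-1+\lambda)^2=x^3+2(1+\lambda)x^2+(1-\lambda)^2x .
\]
This curve is smooth precisely for $\lambda\in C$, so it is the universal
curve. The isogeny from $\me$ is
$(x,y)\mapsto(y^2/x^2,\,y(\lambda-x^2)/x^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ahlgren}]
Take $X$ from Proposition \ref{prop:model}, and split the cohomology of $U$
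into its invariant and anti-invariant parts under $w\mapsto-w$. The quotient of
$U$ by this involution is open in $\mathbb A^5$. By \eqref{eq:elem},
$W_kH^k(U)$ is therefore anti-invariant for $k>0$, and Lemma \ref{lem:coh}
gives
\begin{equation}\label{eq:minus}
H^k(X)\hookrightarrow H^k(U)^-\quad(k\text{ odd}),\qquad
H^5(X)\cong H^5_!(U)^- .
\end{equation}

The group $\{\pm1\}^4$ acts on the fourth fibre power $\me^4$ over $C$. Let
$\varepsilon$ be the product of the four signs, and let $N\subset\me^4$ be the
open set where no coordinate is a $2$-torsion point. Setting $w=y_1y_2y_3y_4$
identifies $N/\ker\varepsilon$ with $U$, so the anti-invariant cohomology of
$U$ is the $\varepsilon$-part of that of $N$. Every point outside $N$ is fixed
by an element with $\varepsilon=-1$. Hence
$H^*_c(\me^4\setminus N)^\varepsilon=0$, and so
$H^*_c(N)^\varepsilon\to H^*_c(\me^4)^\varepsilon$ is an isomorphism. By
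duality so is $H^*(\me^4)^\varepsilon\to H^*(N)^\varepsilon$.

On $H^q$ of an elliptic curve $-1$ acts as $(-1)^q$. By Lemma \ref{lem:level}
the $\varepsilon$-part of the cohomology of the fibres of $\me^4\to C$ is thus
$\mh^{\otimes4}$, in degree $4$. The Leray spectral sequence gives
\[
H^k(U)^-=H^{k-4}(C,\mh^{\otimes4}),\qquad
H^k_c(U)^-=H^{k-4}_c(C,\mh^{\otimes4}),
\]
compatibly with the maps $H_c\to H$. With \eqref{eq:minus} this shows that
$b_1=b_3=0$ and $H^5(X)\cong H^1_!(C,\mh^{\otimes4})$. Now
\[
\mh^{\otimes4}\cong\Sym^4\mh\oplus(\Sym^2\mh)(-1)^{\oplus3}
\oplus\QQ(-2)^{\oplus2}.
\]
As there are no cusp forms of weight $2$ or $4$ for $\Gamma_1(4)$, we get
\[
H^5(X)\cong H^1_!(Y_1(4),\Sym^4\mh).
\]
All the maps used come from morphisms over $\QQ$, so with $\ell$-adic
coefficients this isomorphism is Galois equivariant. Thus $b_5=2$, and the
representation is that of $g$.

Since $b_1=b_3=0$, the groups $H^q(\mo_X)$ vanish for $q=1,3$, and by Serre
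duality for $q=4,2$. So $X$ is Calabi-Yau. Finally $K_X=0$ gives
$h^{5,0}=h^{0,5}=1$, which accounts for all of $b_5$.
\end{proof}

\begin{remark}
We do not claim that $X$ maps to $\bar X$ by a morphism. However, the theorem
carries over to every Calabi-Yau model $X'$ of $\bar X$ over $\QQ$, including
that of \cite{CH}. Indeed, birational Calabi-Yau manifolds have equal Betti
numbers \cite{Batyrev}. The graph of the birational map induces a Galois
equivariant morphism of Hodge structures $H^5(X)\to H^5(X')$, which is non-zero
on $H^{5,0}$ and hence bijective.
\end{remark}

\subsection{Resolution of the fibre power and of its double cover}
\label{sec:fibre}

The curves $x=0,1,\infty,\lambda$ on $\PP^1\times\PP^1$ meet only in the three
points $x=\lambda=c$, $c\in\{0,1,\infty\}$, where two of them cross. Let $S$ be
the blow-up of these points. The strict transforms are four disjoint sections
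of $\lambda:S\to\PP^1$, whose sum we call $R$. The fibre over each $c$ is
reduced and consists of two lines crossing in a node, and each line meets two
of the sections. Together with $R$ these three fibres form a normal crossing
divisor $\Delta_1$.

Let $h$ and $f$ be the pullbacks of $x=\infty$ and $\lambda=\infty$, let $e$ be
the sum of the exceptional curves, and put $L=2h-e$. Then
\begin{equation}\label{eq:S}
K_S=-L-2f,\qquad \dv(\varphi)=R-2L-f .
\end{equation}

Let $P_k$ be the $k$-th fibre power of $S$ over $\PP^1$. We write $R_j$ and
$L_j$ for pullbacks from the $j$-th factor. By a \emph{product stratum} of
$P_k$ we mean a non-empty fibre product of strata of $S$. Over $C$ the strata
of $S$ are the four sections and their complement, and over $c$ they are points
and punctured lines. So product strata are elementary.

\begin{lemma}\label{lem:power}
There is a projective resolution $\tilde P_k\to P_k$, which is an isomorphism
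over $C$, with
\[
K_{\tilde P_k}=-(L_1+\dots+L_k)-2f .
\]
The sum $\Delta_k=R_1+\dots+R_k+\lambda^*([0]+[1]+[\infty])$ is a normal
crossing divisor on $\tilde P_k$, and each stratum of $\tilde P_k$ is a tower
over a product stratum.
\end{lemma}

\begin{proof}
Take $\tilde P_1=S$. Given $\tilde P_k$, consider the hypersurface
$V=\tilde P_k\times_{\PP^1}S$ in $\tilde P_k\times S$. Let $\Delta$ be the sum
of the pullbacks of $\Delta_k$ and $\Delta_1$, and let $A$ and $B$ be the
pullbacks of $[0]+[1]+[\infty]$ through the first and the second factor. Remove
the products of fibres over two different points of $\{0,1,\infty\}$; these do
not meet $V$. In the remaining open set $M$, condition (a) of Proposition
\ref{prop:res} holds, with $\alpha$ and $\beta$ the two pullbacks of a local
coordinate at $c$. Outside $A\cup B$ the map to $C\times C$ is smooth on every
stratum and $V$ is the preimage of the diagonal, which gives (b).

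Put $\tilde P_{k+1}=\tilde V$. The pullback of $\Delta-B$ is $\Delta_{k+1}$.
The strata of $V$ are fibre products of strata of $\tilde P_k$ and $S$, hence
towers over product strata. The normal bundle of $V$ is $\mo(2f)$, so
$K_V=K_{\tilde P_k}+K_S+2f$. The lemma follows from \eqref{eq:S} and
Proposition \ref{prop:res}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $\mathcal L=\mo(L_1+\dots+L_4+2f)$ on $P_4$. By \eqref{eq:S} the function
$\prod\varphi(x_j,\lambda)$ is a section of $\mathcal L^2$ with divisor
$B=R_1+\dots+R_4$. Let $\pi$ be the double cover of $P_4$ which it defines.
Pull it back to $\tilde P_4$ and apply Corollary \ref{cor:cover} with
$\Delta=\Delta_4$. Since $\mathcal L$ pulls back to $-K_{\tilde P_4}$, the
resulting variety $X$ has $K_X=0$. Its part over the complement of $\Delta_4$
is $U$.

Every other stratum of $X$ is a tower over a component of
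$\pi^{-1}(\Sigma)_{\rm red}$, where $\Sigma$ is a product stratum which lies in
$B$ or over some $c$. If $\Sigma\subset B$, this preimage is isomorphic to
$\Sigma$ and so is elementary. Otherwise $\Sigma$ is a product of $r$ punctured
lines and $4-r$ nodes. On each of the lines choose a coordinate $t_j$ for which
the two points of $R$ are $0$ and $\infty$. Over $\CC$ the cover of $\Sigma$
becomes
\[
w^2=t_1\cdots t_r .
\]
For $r=0$ it consists of two points. For $r>0$ it is an open subset of the
affine space with coordinates $w,t_2,\dots,t_r$.
\end{proof}

\end{document}
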